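\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\def\Aut{{\rm Aut}}\def\Out{{\rm Out}}\def\Inn{{\rm Inn}}\def\End{{\rm End}}
\def\GL{{\rm GL}}\def\ind{{\rm ind}}\def\tr{{\rm tr}}\def\rk{{\rm rk}}
\def\mS{\mathbb{S}}\def\CB{{\cal B}}\def\CD{{\cal D}}\def\CN{{\cal N}}
\def\bK{\overline{K}}\def\ra{\rightarrow}\def\t{\otimes}\def\a{\alpha}

\begin{document}
\title{The groups of automorphisms of the Cohn algebras and of the Leavitt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cohn algebra $C_n=K\langle x_i,y_i\,|\,y_ix_j=\delta_{ij}\rangle$ is a free
analogue of the algebra $\mS_1=C_1$ of one-sided inverses, and the Leavitt algebra
$L_n$ is its simple factor. For every field $K$ and every $n\geq 2$, we prove that all
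automorphisms of $L_n$ lift to $C_n$, and that
$$\Out (C_n)\simeq \Aut (L_n).$$
We also prove a Skolem--Noether theorem: an automorphism of $L_n$ is inner iff it acts
trivially on $L_n/[L_n,L_n]$. A complete invariant of an outer automorphism is found.
It is a conjugacy class of homomorphisms from the free algebra $R$ of rank $n$ to
$M_d(R)$. The outer automorphisms with $d=1$ are exactly the automorphisms of $R$
that preserve the augmentation ideal. The tools are the index of operators and the
free skew field.
\end{abstract}

\section{Introduction}

In this paper, $K$ is an arbitrary field and $\bK$ is its algebraic closure. Modules
are left modules unless we say otherwise. For a $K$-algebra $A$, we write $A^*$ for
its group of units, $[A,A]$ for the $K$-span of its commutators, and $\Aut (A)$ for
its group of $K$-algebra automorphisms. The inner automorphisms
$\omega_u:a\mapsto uau^{-1}$ form the group $\Inn (A)$, and $\Out (A):=\Aut (A)/\Inn (A)$.
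If $\Phi\in \Aut (A)$ and $N$ is an $A$-module, then $\Phi^*N$ is $N$ with $a$ acting
as $\Phi (a)$.

\medskip
{\it Definition}, \cite{Cohn66,Leavitt}. The {\em Cohn algebra} $C=C_n$ has generators
$x_1,\ldots ,x_n,y_1,\ldots ,y_n$ and defining relations $y_ix_j=\delta_{ij}$. Let $F$
be the ideal generated by $E:=1-\sum_ix_iy_i$. The {\em Leavitt algebra} is $L=L_n:=C/F$.

\medskip
{\it Example}. The algebra $C$ acts on $V:=K\langle x_1,\ldots ,x_n\rangle$: the
operator $x_i$ adds the letter $x_i$ at the left end of a word, and $y_i$ erases it
(and kills the words that do not begin with it). The same operations at the right end
give operators $x_i',y_i'$. They generate a second copy $C'$ of $C$ in $\End_K(V)$.
In both copies, $F$ is the algebra of finite matrices with respect to the basis of
words. Thus $(1+F)^*\simeq \GL_\infty (K)$.

\medskip
For $n=1$ we get the algebra $\mS_1$ of one-sided inverses and its factor
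$L_1=K[x,x^{-1}]$. Bavula proved that $\Aut (\mS_1)=K^*\ltimes \GL_\infty (K)$
\cite{Bav1}; see also \cite{AAJZ}. In \cite{Bav2} he used the index of operators to
find the group $\Aut (\mS_1\t \mS_1)$. In both cases, the outer automorphisms come from
rescalings and permutations of the generators.

{\em From now on, $n\geq 2$.} Families of automorphisms of $L_n$ were constructed by
Kuroda and Nam \cite{KN} and by Nam, Srivastava and Vien \cite{NSV}. For the Cuntz
algebras, see the survey \cite{CS}. The results below concern arbitrary automorphisms.
Let $R:=K\langle y_1,\ldots ,y_n\rangle$, let $I$ be its ideal $(y_1,\ldots ,y_n)$, and
let $\Aut_0(R):=\{ \varphi \in \Aut (R)\, |\, \varphi (I)=I\}$. Following \cite{Bav2},
$A\boxtimes_HB$ denotes a product of normal subgroups $A$ and $B$ with intersection $H$.

\begin{itemize}
\item (Theorem \ref{lift}) Every automorphism of $L_n$ lifts to an automorphism of $C_n$.
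\item (Theorem \ref{main}) $\Out (C_n)\simeq \Aut (L_n)$, and there is an exact sequence
$$1\ra \bigl( C^*\boxtimes_{K^*\times \GL_\infty (K)}C'^*\bigr) /K^*\ra \Aut (C_n)
\ra \Out (L_n)\ra 1.$$
\item (Theorem \ref{SN}) An automorphism of $L_n$ is inner iff it acts trivially on
$L_n/[L_n,L_n]$, iff it fixes the isomorphism class of every finitely presented simple
module over $L_n\t \bK$.
\item (Corollary \ref{normal}) Each $\Phi \in \Aut (L_n)$ has a degree $d=d(\Phi )\geq 1$
and a substitution $\rho_\Phi :R\ra M_d(R)$. The $\GL_d(R)$-conjugacy class of
$\rho_\Phi$ is a complete invariant of the class of $\Phi$ in $\Out (L_n)$. Over a
computable field, it is decidable whether $\Phi$ is inner.
\item (Theorem \ref{free}) The group $\Aut_0(R)$ embeds in $\Out (L_n)$ as the set of
classes of degree $1$.
\end{itemize}

The first statement is false for $n=1$, where $x\mapsto x^{-1}$ does not lift.
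Our description falls short of that of \cite{Bav2} in one respect: we do not find
generators for $\Out (L_n)$. This group contains $\Aut_0(R)$, which already has wild
elements for $n=3$ in characteristic zero \cite{Um}.

\medskip
{\bf Related work}. The two almost commuting actions on $V$ are the basis of the
duality of Kaminker and Putnam \cite{KP}. The index of the row $(x_1,\ldots ,x_n)$ was
used by Paschke and Salinas \cite{PS} to classify extensions of Cuntz algebras. The
finitely presented $L_n$-modules were described by Ara \cite{Ara}; Lemma \ref{type} is
a version of his description over a division ring, and it rests on an argument of Lewin
\cite{Lewin}. The space $L_n/[L_n,L_n]$ was computed by Ara and Corti\~nas \cite{AC}.
Two combinatorial results served as models for Section \ref{S3}. One is the theorem of
Boyle and Krieger \cite{BK} on automorphisms of a shift that fix all periodic orbits.
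The other is the description of outer automorphisms of the Higman--Thompson groups by
finite transducers, due to Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO}.

\medskip
{\bf The structure of the proofs}. The main difficulty is that an automorphism $\Phi$
need not respect the grading of $L$. A priori, $\Phi (y_{i_1}\cdots y_{i_k})$ could
involve more and more letters $x_i$ as $k$ grows. We control this by showing that one
finiteness property of the action of $R$ on an $L$-module does not depend on the choice
of generators (Lemma \ref{type}). In Section \ref{S2} this lemma is applied to a factor
of $V$. It shows that, modulo $F$, the twist of $V$ by $\Phi$ is isomorphic to some
$V^d$. A count of indices gives $d=1$ and makes the intertwiner invertible. In Section
\ref{S3} the lemma is applied to $L\t_R\CD$, where $\CD$ is the free skew field. This
produces $\rho_\Phi$, which we then evaluate at generic matrices.

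\section{The groups $\Aut (C_n)$ and $\Out (C_n)$}\label{S2}

In this section we prove Theorems \ref{lift} and \ref{main}.

\medskip
{\bf The algebras $C$ and $L$}. For a word $\a =i_1\cdots i_k$ of length $|\a |=k$, put
$x_\a :=x_{i_1}\cdots x_{i_k}$ and $y_\a :=y_{i_k}\cdots y_{i_1}$. We use the following
known facts; see \cite{Leavitt,Cohn66,Bergman,AAS}.
\begin{itemize}
\item The elements $x_\a y_\beta$ form a basis of $C$. The $C$-module $V$ is faithful and
simple, the elements $x_\a Ey_\beta$ act on it as matrix units, and $F$ is the only
nonzero proper ideal of $C$.
\item The algebra $L$ is simple with centre $K$. It is $\mathbb{Z}$-graded by
$\deg x_i=1$, $\deg y_i=-1$, and it contains $R$.
\item Every nonzero finitely generated projective $L$-module is isomorphic to $L^d$ for
some $d$ with $1\leq d\leq n-1$.
\end{itemize}
In $L$ we have $\sum_{|\a |=c}x_\a y_\a =1$ for all $c\geq 0$. Hence
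\begin{equation}\label{Lam}
L=\bigcup_{c\geq 0}\Lambda_c,\qquad \Lambda_c:=\bigoplus_{|\a |=c}x_\a R\subseteq \Lambda_{c+1}.
\end{equation}
Each $\Lambda_c$ is a free right $R$-module, so $L$ is a flat right $R$-module.

Let $\CB \subset \End_K(V)$ be the algebra of matrices with finitely many nonzero entries
in each row and each column. It contains $C$ and $C'$, and $F$ is an ideal of it. We view
matrices over $\CB$ as maps $V^q\ra V^p$, and we write $\equiv$ for congruence modulo
matrices over $F$. In a congruence, an element of $L$ stands for any of its lifts to $C$,
acting diagonally on $V^p$. Let $V_{\geq k}$ be the span of the words of length $\geq k$.

\begin{lemma}\label{comm}
$C'=\{ b\in \CB \, |\, ba\equiv ab \text{ for all }a\in C\}$, and the same holds with
$C$ and $C'$ interchanged.
\end{lemma}

{\it Proof}. The generators of $C$ and $C'$ commute on $V_{\geq 2}$, which gives one
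inclusion. Let $b$ commute with $C$ modulo $F$. There is $m$ such that $bx_i=x_ib$ on
$V_{\geq m}$ for all $i$. So $b(x_\a x_\beta )=x_\a b(x_\beta )$ whenever $|\beta |=m$.
For each such $\beta$, erasing $x_\beta$ on the right and then multiplying on the right by
$b(x_\beta )$ is an operator in $C'$. The sum of these operators agrees with $b$ on
$V_{\geq m}$. Hence $b\in C'+F=C'$. Reversal of words interchanges $C$ and $C'$. $\Box$

\medskip
{\bf The index}. Call a matrix $a$ over $\CB$ {\em Fredholm} if it is invertible modulo
$F$. Then $\ind (a):=\dim \ker (a)-\dim {\rm coker}(a)$ is finite. The index is additive
under composition and direct sums, and it is unchanged by perturbations of finite rank;
see \cite[Section 2]{Bav2}. The rows $x:=(x_1,\ldots ,x_n)$ and $x':=(x_1',\ldots ,x_n')$
are Fredholm maps $V^n\ra V$ of index $-1$.

\begin{lemma}\label{pert}
Let $ab\equiv 1$, $ba\equiv 1$ and $\ind (a)\leq 0$. Then there are $a_0\equiv a$ and
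$b_0\equiv b$ with $b_0a_0=1$. If $\ind (a)=0$, then also $a_0b_0=1$.
\end{lemma}

{\it Proof}. Choose a finite diagonal idempotent $p$ with $(ba-1)(1-p)=0$. Put
$a_1:=a(1-p)$ and $b_1:=(1-p)b$. Then $b_1a_1=1-p$, and $p':=1-a_1b_1$ is a finite
idempotent matrix with $p'a_1=0$ and $b_1p'=0$. We have $\ind (a)=\rk (p)-\rk (p')$.
So there are finite matrices $g=p'gp$ and $h=php'$ with $hg=p$, and $gh=p'$ if the ranks
are equal. Take $a_0:=a_1+g$ and $b_0:=b_1+h$. $\Box$

\begin{corollary}\label{units}
\begin{enumerate}
\item Every unit of $L$ lifts to a unit of $C$.
\item Let $\Phi \in \Aut (L)$. The elements $\Phi (x_i)$ and $\Phi (y_i)$ have lifts
$t_i$ and $s_i$ in $C$ with $s_it_j=\delta_{ij}$. The row $t:=(t_1,\ldots ,t_n)$ has
index $-1$.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. Let $u\in C$ be a unit modulo $F$. By Lemma \ref{comm},
$ux'\equiv x'u^{\oplus n}$. Hence $\ind (u)=n\, \ind (u)$, so $\ind (u)=0$, and Lemma
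\ref{pert} applies.

2. We have $\Phi (x_i)=ux_i$, where $u:=\sum_j\Phi (x_j)y_j$ is a unit of $L$ with inverse
$\sum_jx_j\Phi (y_j)$. By statement 1, any lift of the row $(\Phi (x_i))$ has index $-1$.
Its inverse modulo $F$ is the column $(\Phi (y_i))$. Apply Lemma \ref{pert}. $\Box$

\medskip
{\bf Modules of finite type}. Let $D$ be a division $K$-algebra, $L_D:=L\t_KD$ and
$R_D:=R\t_KD$. We say that an $L_D$-module $N$ is of {\em finite type} if it is generated
by an $R_D$-submodule $S$ with $\dim_DS<\infty$. In this case $N$ is the union of the
finite dimensional $R_D$-modules $\sum_{|\a |=c}x_\a S$.

\begin{lemma}\label{type}
An $L_D$-module is of finite type iff it is finitely presented and has no submodule
isomorphic to $L_D$. In particular, twisting by any $\Phi \in \Aut (L)$ preserves the
modules of finite type.
\end{lemma}

{\it Proof}. Let $N$ and $S$ be as above. The surjection $L_D\t_{R_D}S\ra N$ is injective:
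if $\sum_{|\a |=c}x_\a \t z_\a$ is mapped to $z$, then $z_\a =y_\a z$. The finite
dimensional $R_D$-module $S$ is finitely presented, hence so is $N$. Each element of $N$
has a nonzero annihilator in $R_D$, so $N$ contains no copy of $L_D$.

Conversely, let $N$ be finitely presented. A relation $z\in L_D^r$ can be replaced by the
relations $y_\a z$, $|\a |=c$, which lie in $R_D^r$ for large $c$. So
$N=L_D\t_{R_D}M$, where $M$ is a factor of $R_D^r$ by finitely many relations. Choose
$k\geq 1$ such that they have degree $\leq k$ in the $y_i$. Let $M_j\subseteq M$ be the
image of the elements of degree $\leq j$, and write $M_k=M_{k-1}\oplus W$ over $D$.

Make $\widetilde{M}:=M_{k-1}\oplus (R_D\t_DW)$ into an $R_D$-module: $y_i$ acts on the
first summand by the given map $M_{k-1}\ra M_{k-1}\oplus W$, and on the second by left
multiplication. The homomorphism $R_D^r\ra \widetilde{M}$ that sends the generators to
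their images in $M_{k-1}$ agrees in degrees $\leq k$ with the projection onto $M_k$. So it
is surjective and kills the relations. The resulting surjection $M\ra \widetilde{M}$ has
the evident map $\widetilde{M}\ra M$ as a left inverse. Thus $M\simeq \widetilde{M}$.

If $W\neq 0$, then $M$ contains $R_D$, and $N$ contains $L_D$ by flatness. If $W=0$, then
$M$ is finite dimensional, and its image generates $N$. $\Box$

\medskip
{\bf Lifting of automorphisms}. Let $\Phi$, $t_i$, $s_i$ be as in Corollary
\ref{units}.(2). Define $t_\a$ and $s_\a$ in the same way as $x_\a$ and $y_\a$. For
$h\in V$, let $\theta_h:V\ra V$ be the linear map $x_\a \mapsto t_\a h$.

\begin{lemma}\label{H}
For every $k$, there is a finitely generated $K\langle t_1,\ldots ,t_n\rangle$-submodule
$H$ of $V$ such that
\begin{enumerate}
\item $V_{\geq m}\subseteq H\subseteq V_{\geq k}$ for some $m$;
\item $\theta_h\in \CB$ and $\theta_ha\equiv \Phi (a)\theta_h$ for all $h\in H$ and $a\in L$.
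\end{enumerate}
\end{lemma}

{\it Proof}. {\it Step 1: $V$ is finitely generated over $K\langle t\rangle$.}
Let $\sigma$ be the endomorphism $x_i\mapsto t_i$, $y_i\mapsto s_i$ of $C$. Through
$\sigma$, the space $Z:=V/\sigma (F)V$ is an $L$-module. The action of $x_i$ on
$Z':=(\Phi^{-1})^*Z$ is induced by an operator on $V$ which is congruent to $x_i$, and so
agrees with $x_i$ on long words. Hence $Z'=\sum_\a x_\a Z_0$ for a finite dimensional
subspace $Z_0$. For large $c$, the space $\sum_{|\a |\leq c}x_\a Z_0$ contains all
$y_iZ_0$, and is therefore stable under $R$. So $Z'$ is of finite type. By Lemma
\ref{type}, so is $Z$, and thus $Z$ is finitely generated over $K\langle t\rangle$. The
same is true of $\sigma (F)V=\sum_\a t_\a \sigma (E)V$, since $\sigma (E)\in F$.

{\it Step 2.} Write $V=\sum_\a t_\a B_0$ with $\dim B_0<\infty$, and put
$B:=\sum_{|\a |\leq c}t_\a B_0$ with $c$ large. Then $B$ contains all words of length $<k$
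and $s_iB\subseteq B$. For every $z\in V$, we have $s_\a z\in B$ for all sufficiently
long $\a$.

{\it Step 3.} Let $(\cdot ,\cdot )$ be the bilinear form on $V$ for which the words are
orthonormal. Transposition $a\mapsto a^T$ interchanges $x_i$ and $y_i$. So Steps 1 and 2
apply to the automorphism $a\mapsto \Phi (a^T)^T$ and its lifts $s_i^T$, $t_i^T$. We
obtain a finite dimensional space $B'$ that contains all words of length $<k$, is stable
under the $t_i^T$, and contains $(t_\a )^Tz$ for any given $z$ and all sufficiently long
$\a$. Let $H:=B'^\perp$. It is stable under the $t_i$ and satisfies statement 1.

For $h\in H$ and fixed $\beta$, we have $(x_\beta ,t_\a h)=((t_\a )^Tx_\beta ,h)=0$ for all
sufficiently long $\a$. So $\theta_h\in \CB$. Moreover $\theta_hx_i=t_i\theta_h$, and
$\theta_hy_i=s_i\theta_h$ on $V_{\geq 1}$. This gives statement 2.

Finally, enlarge $B_0$ so that $V=B_0+H$. Let $H_1$ be the $K\langle t\rangle$-module
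generated by the finite dimensional space $H\cap (B_0+\sum_it_iB_0)$. Then $B_0+H_1$ is
stable under the $t_i$, so it equals $V$. Hence $H=(H\cap B_0)+H_1=H_1$. $\Box$

\begin{theorem}\label{lift}
For every $\Phi \in \Aut (L)$ there is $U\in \CB^*$ with $UaU^{-1}\equiv \Phi (a)$ for all
$a\in L$. Thus $\omega_U$ is an automorphism of $C$ that lifts $\Phi$.
\end{theorem}

{\it Proof}. Let $h_1,\ldots ,h_r$ generate a module $H$ as in Lemma \ref{H}, and put
$q:=(\theta_{h_1},\ldots ,\theta_{h_r}):V^r\ra V$. Then $qa\equiv \Phi (a)q$ for $a\in L$.
For every $m$,
\begin{equation}\label{open}
q(V_{\geq m}^r)=\sum_{|\a |=m}t_\a H\quad \text{contains all sufficiently long words.}
\end{equation}
Indeed, for a sufficiently long word $w$ we have $w=\sum_{|\a |=m}t_\a s_\a w$, and each
$s_\a w$ lies in $H$ by Lemma \ref{H}.(1).

Let $\tilde{t}_i$ be the lifts of $\Phi^{-1}(x_i)$ given by Corollary \ref{units}.(2).
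Since $q\tilde{t}_i\equiv x_iq$, these two maps agree on $V_{\geq k}^r$ for some $k$. Let
$\tilde{H}\subseteq V_{\geq k}$ be given by Lemma \ref{H} for $\Phi^{-1}$. By
(\ref{open}), there is $l$ such that each word $x_\beta$ of length $l$ is equal to
$q(z_\beta )$ for some $z_\beta \in \tilde{H}^r$. Define $j:V\ra V^r$ to be zero on words
of length $<l$, and put
$$j(x_\a x_\beta ):=\tilde{t}_\a z_\beta \qquad (|\beta |=l).$$
This is a finite sum of columns of maps $\theta$ for $\Phi^{-1}$, composed with elements of
$C'$. So $j$ has entries in $\CB$, and $ja\equiv \Phi^{-1}(a)j$. All the vectors
$\tilde{t}_\a z_\beta$ lie in $V_{\geq k}^r$. Hence $qj(x_\a x_\beta )=x_\a x_\beta$, that
is, $qj\equiv 1$.

Modulo $F$, the matrix $jq$ is a nonzero idempotent that commutes with $C$. By Lemma
\ref{comm}, $jq\in M_r(C')$. The description of projective modules over $C'/F\simeq L$
gives $d$ with $1\leq d\leq n-1$, and matrices $g\in M_{r\times d}(C')$ and
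$g'\in M_{d\times r}(C')$, such that $gg'\equiv jq$ and $g'g\equiv 1$. The map
$U:=qg:V^d\ra V$ is Fredholm, with inverse $g'j$ modulo $F$, and $Ua\equiv \Phi (a)U$.

In particular $U\circ x^{\oplus d}\equiv t\circ U^{\oplus n}$ as maps $V^{dn}\ra V$.
Taking indices, we get
$$\ind (U)-d=-1+n\, \ind (U).$$
So $n-1$ divides $d-1$. This forces $d=1$ and $\ind (U)=0$. By Lemma \ref{pert}, we may
change $U$ modulo $F$ so that $U\in \CB^*$. Since $F\subset C$, we get $UCU^{-1}=C$. $\Box$

\medskip
{\bf The group $\Aut (C_n)$}. Let $\CN :=\{ U\in \CB^*\, |\, UCU^{-1}=C\}$.

\begin{theorem}\label{main}
\begin{enumerate}
\item $\Aut (C_n)\simeq \CN /K^*$, and the sequence
$1\ra C'^*/K^*\ra \Aut (C_n)\ra \Aut (L_n)\ra 1$ is exact.
\item $\Out (C_n)\simeq \Aut (L_n)$.
\item The kernel of the epimorphism $\Aut (C_n)\ra \Out (L_n)$ is
$(C^*\boxtimes_{K^*\times \GL_\infty (K)}C'^*)/K^*$.
\end{enumerate}
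\end{theorem}

{\it Proof}. 1. Let $\sigma \in \Aut (C)$ and $0\neq w\in \sigma (E)V$. Then
$\sigma (y_i)w=0$, so $U:x_\a \mapsto \sigma (x_\a )w$ is a nonzero homomorphism
$V\ra \sigma^*V$ of simple modules. Hence $U$ is bijective and $\sigma =\omega_U$. Since
$\sigma (F)=F$, we have $FU^{\pm 1}=U^{\pm 1}F\subseteq F$. So the rows of $U^{\pm 1}$ are
finite, and $U\in \CN$. The operator $U$ is unique up to a scalar, because only scalars
commute with $F$. By Lemma \ref{comm}, the kernel of $\CN \ra \Aut (L)$ is $C'^*$. This
map is onto by Theorem \ref{lift}.

2. By Lemma \ref{comm}, $\CN$ is also the normalizer of $C'$ in $\CB^*$. Apply statement 1
with $C$ and $C'$ interchanged. It gives $\Out (C)=\CN /C^*\simeq \Aut (C'/F)\simeq \Aut (L)$.

3. By statement 1 and Corollary \ref{units}.(1), the preimage of $\Inn (L)$ in $\CN$ is the
product of the normal subgroups $C^*$ and $C'^*$. The centre of $L$ is $K$, so
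$C\cap C'=K+F$ by Lemma \ref{comm}. Therefore $C^*\cap C'^*=K^*\times (1+F)^*$. $\Box$

\section{Inner automorphisms of $L_n$ and the group $\Out (L_n)$}\label{S3}

In this section we attach a matrix substitution to each automorphism of $L$ (Proposition
\ref{subst}). We show that it computes the action on generic simple modules (Proposition
\ref{gen}), and deduce Theorems \ref{SN} and \ref{free}.

\medskip
{\bf Simple modules and their traces}. Let $S$ be a finite dimensional simple $R$-module
with $IS\neq 0$, and put $\widehat{S}:=L\t_RS$. The $y_i$ have no common kernel on $S$.
Hence $\widehat{S}$ is the ascending union of the spaces
$S_c:=\Lambda_c\t_RS\simeq S^{n^c}$, with $S_0=S$.

\begin{lemma}\label{simple}
\begin{enumerate}
\item The modules $\widehat{S}$ are exactly the finitely presented simple $L$-modules.
\item $S$ is the only nonzero finite dimensional $R$-submodule $S'$ of $\widehat{S}$ with
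$IS'=S'$.
\item There is a linear map $\tau_S:L\ra K$ that vanishes on $[L,L]$ and satisfies
$\tau_S(q)=\tr (q|_S)$ for all $q\in I$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. If $0\neq z\in S_c$, then some $y_\a z$ with $|\a |=c$ is a nonzero element
of $S$. So $\widehat{S}$ is simple, and it is finitely presented by Lemma \ref{type}.
Conversely, a simple $L$-module contains no copy of $L\simeq L^n$. If it is finitely
presented, Lemma \ref{type} shows that it has a finite dimensional simple $R$-submodule
$S$. We have $IS\neq 0$ since $\sum x_iy_i=1$, and the module is isomorphic to $\widehat{S}$.

2. For large $c$, we have $S'=I^cS'\subseteq I^cS_c\subseteq S$.

3. If $a\in L$ is homogeneous of degree $i$, then $aS_c\subseteq S_{c+i}$ for large $c$.
For $i<0$, the trace of $a$ on $S_c$ is therefore the same for all large $c$. Call it
$\tau_S(a)$, and put $\tau_S(a):=0$ for $i\geq 0$. Let $a$ and $b$ have degrees $i$ and $j$
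with $i+j<0$. The maps $b:S_c\ra S_{c+j}$ and $a:S_{c+j}\ra S_c$ show that
$\tau_S(ab)=\tau_S(ba)$. The last assertion holds because $IS_{c+1}\subseteq S_c$ for all
$c\geq 0$. $\Box$

\medskip
{\bf The free skew field}. Let $\CD$ be the universal skew field of fractions of the free
algebra $R$. We need three classical facts.
\begin{itemize}
\item[(F1)] A $p\times q$ matrix over $R$ of rank $d$ over $\CD$ is a product of a
$p\times d$ matrix and a $d\times q$ matrix over $R$ \cite[Section 7.5]{Cohn06}.
\item[(F2)] For each $d$, a free right $R$-module satisfies the ascending chain condition
on $d$-generated submodules \cite[Section 2.2]{Cohn06}.
\item[(F3)] If a square matrix $A$ over $R$ is invertible over $\CD$, then $A(Y)$ is
invertible for some $m$ and some $Y\in M_m(\bK )^n$ (the specialization lemma,
\cite{Amitsur}, \cite[Section 7.8]{Cohn06}).
\end{itemize}

We say that a property holds for {\em generic} $Y$ if there is $m_0$ such that, for every
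multiple $m$ of $m_0$, it holds on a nonempty Zariski open subset of $M_m(\bK )^n$.
Finitely many generic properties hold simultaneously. By (F3) and passage to direct sums, a
matrix $A$ over $R$ of rank $d$ over $\CD$ satisfies $\rk \, A(Y)\geq dm$ for generic $Y$.
Let $S_Y$ be the module $\bK^m$ on which $y_i$ acts as $Y_i$. Since $n\geq 2$, the entries
of a generic $Y$ generate $M_m(\bK )$, so $S_Y$ is simple with $IS_Y\neq 0$. When we work
with $S_Y$, scalars are extended to $\bK$.

Consider the $(L,\CD )$-bimodule $N:=L\t_R\CD$. It is the ascending union of the right
$\CD$-spaces $\Lambda_c\CD \simeq \CD^{n^c}$, and it contains $L$ and $\CD$. It is a simple
bimodule, by the argument for Lemma \ref{simple}.(1). We claim that
\begin{equation}\label{closed}
L\cap \Lambda_c\CD =\Lambda_c.
\end{equation}
Multiplying by the $y_\a$ with $|\a |=c$ reduces this to $c=0$. If $u\in L\cap \CD$, then
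$y_\beta u\in R$ for all long $\beta$. By induction, it suffices to show that $u\in R$
whenever $p_i:=y_iu\in R$ for $i=1,2$. By (F1), we can write $y_i=a_ib$ and $p_i=a_ib'$ in
$R$ for $i=1,2$. Comparing degrees gives $b\in K^*$. So $u=b^{-1}b'\in R$.

\medskip
{\bf The degree and the substitution of an automorphism}.

\begin{proposition}\label{subst}
Let $\Phi \in \Aut (L)$.
\begin{enumerate}
\item There is a unique nonzero finite dimensional right $\CD$-subspace $T\subseteq N$ with
$\sum_i\Phi (y_i)T=T$. Put $d:=\dim_\CD T$.
\item The right $R$-module $M:=T\cap L$ has a basis $v=(v_1,\ldots ,v_d)$ which is also a
$\CD$-basis of $T$. Hence there is a homomorphism $\rho :R\ra M_d(R)$ such that
\begin{equation}\label{rho}
\Phi (p)v=v\rho (p)\qquad (p\in R).
\end{equation}
\item There is $k$ such that $\rho (q)\in M_d(I)$ and $\Phi (q)-\tr \, \rho (q)\in [L,L]$
for all $q\in I^k$.
\end{enumerate}
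\end{proposition}

{\it Proof}. 1. For $D:=\CD^{\rm op}$, the $L_D$-module $N$ is of finite type. By Lemma
\ref{type}, so is $\Phi^*N$. Thus $\Phi (R)\CD$ is finite dimensional. The descending chain
of nonzero subspaces $\Phi (I^k)\CD$ stabilizes at a space $T$ with the required property.
Note that $T$ is spanned by elements of $L$.

Let $T_1$ be any space with this property. Then $\sum_\a \Phi (x_\a )T_1$ is a nonzero
sub-bimodule of $N$, so it is $N$. Consequently,
\begin{equation}\label{absorb}
\text{for each }z\in N,\text{ we have }\Phi (I^k)z\subseteq T_1\text{ for large }k.
\end{equation}
So $T=\Phi (I^k)T\subseteq T_1$ for large $k$. By symmetry, $T=T_1$.

2. Fix $c\geq 1$ with $T\subseteq \Lambda_{c-1}\CD$. By (\ref{closed}), $M$ lies in the
free module $\Lambda_{c-1}$, whose elements we view as columns. By (F2), there is a maximal
member $M_1$ among the $d$-generated submodules of $M$ that span $T$. Let $z\in M$. The
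matrix formed by $z$ and the $d$ generators of $M_1$ has rank $d$ over $\CD$. By (F1), its
columns are right $R$-combinations of $d$ elements of $\Lambda_{c-1}$. The $\CD$-span of
these $d$ elements contains $T$, so it equals $T$, and they lie in $M$. By maximality,
$z\in M_1$. Thus $M=M_1$, and its $d$ generators form a basis of $T$. Since
$\Phi (R)M\subseteq M$, we obtain (\ref{rho}).

3. By (\ref{absorb}), there is $k$ with $\Phi (I^k)x_\a \subseteq M$ for all $\a$ of length
$c$. For $q\in I^k$, write $\Phi (q)x_\a =vu_\a$ with columns $u_\a \in R^d$, and put
$u:=\sum_{|\a |=c}u_\a y_\a$. Then $vu=\Phi (q)$. The entries of $v$ lie in
$\Lambda_{c-1}$, so those of $y_\a v$ lie in $I$, and $uv\in M_d(I)$. From
$v(uv)=\Phi (q)v=v\rho (q)$ we get $uv=\rho (q)$. Finally, $vu-\tr (uv)\in [L,L]$. $\Box$

\medskip
{\it Definition}. We call $d(\Phi ):=d$ the {\em degree} of $\Phi$, and $\rho_\Phi :=\rho$
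its {\em substitution}. A change of the basis $v$ conjugates $\rho_\Phi$ by an element of
$\GL_d(R)$. For $Y\in M_m(\bK )^n$, put $\rho (Y):=(\rho (y_i)(Y))_i\in M_{dm}(\bK )^n$.

\begin{proposition}\label{gen}
For generic $Y$, the module $S_{\rho (Y)}$ is simple, $IS_{\rho (Y)}\neq 0$, and
$\Phi^*\widehat{S}_Y\simeq \widehat{S}_{\rho (Y)}$.
\end{proposition}

{\it Proof}. Let $c$ be as in the previous proof. The $n^c\times d$ matrix $A$ with rows
$y_\a v$, $|\a |=c$, has rank $d$ over $\CD$, because the $v_j$ are independent. The
$d\times nd$ matrix $A':=(\rho (y_1),\ldots ,\rho (y_n))$ has rank $d$, because
$\sum_i\Phi (y_i)T=T$. So, for generic $Y$, the map $A(Y)$ is injective and $A'(Y)$ is
surjective.

By (\ref{rho}), the map $(z_j)\mapsto \sum_jv_j\t z_j$ is an $R$-homomorphism
$S_{\rho (Y)}\ra \Phi^*\widehat{S}_Y$. It is injective since $A(Y)$ is. Also
$IS_{\rho (Y)}=S_{\rho (Y)}$ since $A'(Y)$ is surjective. The module $\Phi^*\widehat{S}_Y$
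is simple and finitely presented. Now apply Lemma \ref{simple}.(1,2). $\Box$

\begin{lemma}\label{two}
\begin{enumerate}
\item Let $\varphi$ be an endomorphism of $R$ such that $\varphi (Y)$ is conjugate to $Y$
for generic $Y$. Then $\varphi ={\rm id}$.
\item Let $\Phi ,\Psi \in \Aut (L)$ and $0\neq v\in L$ satisfy $\Phi (y_i)v=v\Psi (y_i)$
for all $i$. Then $v\in L^*$ and $\Phi =\omega_v\Psi$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Put $f:=\varphi (y_i)$. For all sufficiently divisible $m$, the identities
$\det f(Y)=\det Y_i$ and $\tr \, f(Y)=\tr \, Y_i$ hold on $M_m(\bK )^n$. In particular
$f\neq 0$. By (F3), the leading form of $f$ is invertible at generic $Y$. So $\det f(Y)$
has degree $m\deg f$, whence $\deg f=1$. The first identity at $Y=0$ shows that $f$ has no
constant term. The second then gives $f=y_i$.

2. We have $v\Psi (x_i)=\sum_j\Phi (x_j)\Phi (y_j)v\Psi (x_i)
=\sum_j\Phi (x_j)v\Psi (y_jx_i)=\Phi (x_i)v$. So $\Phi (a)v=v\Psi (a)$ for all $a\in L$.
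Then $Lv=vL$ is a nonzero ideal of the simple algebra $L$, and $v$ is a unit. $\Box$

\medskip
{\bf A criterion for being inner}.

\begin{theorem}\label{SN}
For $\Phi \in \Aut (L_n)$, the following statements are equivalent.
\begin{enumerate}
\item $\Phi$ is inner.
\item $\Phi$ acts trivially on $L/[L,L]$.
\item $\Phi (y_\a )-y_\a \in [L,L]$ for all sufficiently long words $\a$.
\item $\Phi^*X\simeq X$ for every finitely presented simple $L\t \bK$-module $X$.
\end{enumerate}
\end{theorem}

{\it Proof}. The implications $(1\Rightarrow 2\Rightarrow 3)$ and $(1\Rightarrow 4)$ are
clear. Let $Y$ be generic, $S:=S_Y$ and $S':=S_{\rho (Y)}$. We show that each of statements
3 and 4 implies $S'\simeq S$.

For statement 4, this follows from Proposition \ref{gen} and Lemma \ref{simple}.(2).
Assume statement 3. For large $k$ and all $q\in I^k$, Proposition \ref{subst}.(3) and Lemma
\ref{simple}.(3) give
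\begin{equation}\label{tr}
\tr (q|_{S'})=\tau_S(\tr \, \rho (q))=\tau_S(\Phi (q))=\tau_S(q)=\tr (q|_S).
\end{equation}
If the simple modules $S$ and $S'$ were not isomorphic, then $R\t \bK$ would map onto
$\End_{\bK}(S)\times \End_{\bK}(S')$. So would its ideal $I^k\t \bK$, which kills neither
module. This contradicts (\ref{tr}).

Thus $S'\simeq S$. Comparing dimensions, we get $d=1$. By Lemma \ref{two}.(1),
$\rho ={\rm id}$. By (\ref{rho}) and Lemma \ref{two}.(2), $\Phi =\omega_v$. $\Box$

\begin{corollary}\label{normal}
\begin{enumerate}
\item Two automorphisms $\Phi$ and $\Psi$ of $L_n$ have the same class in $\Out (L_n)$ iff
they have the same degree $d$ and $\rho_\Phi$, $\rho_\Psi$ are conjugate under $\GL_d(R)$.
\item If $K$ is a computable field, there is an algorithm that decides whether an
automorphism of $L_n$, given by the images of the generators, is inner.
\end{enumerate}
\end{corollary}

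{\it Proof}. 1. Let $\Psi =\omega_w\Phi$. By the uniqueness in Proposition
\ref{subst}.(1), the data $T$, $M$, $v$ for $\Phi$ give the data $wT$, $wM$, $wv$ for
$\Psi$, with the same substitution. Conversely, conjugate substitutions have the same
traces modulo $[R,R]$. By Proposition \ref{subst}.(3), $\Phi (q)-\Psi (q)\in [L,L]$ for all
$q\in I^k$ with $k$ large. So $\Psi^{-1}\Phi$ satisfies Theorem \ref{SN}.(3).

2. Run two searches in parallel. The first looks for $0\neq v\in L$ with
$\Phi (y_i)v=vy_i$ for all $i$. The second looks for a word $\a$ and a simple module $S$ as
in Lemma \ref{simple}, over a computable algebraic closure of $K$, with
$\tau_S(\Phi (y_\a ))\neq \tau_S(y_\a )$. By Lemma \ref{two}.(2), the first search succeeds
iff $\Phi$ is inner. The second succeeds iff $\Phi$ is not inner, because the proof of
$(3\Rightarrow 1)$ above used statement 3 only through (\ref{tr}). $\Box$

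\medskip
{\bf Automorphisms of the free algebra}. Let $\varphi \in \Aut_0(R)$. The column
$y:=(y_i)$ and the column $\varphi (y)$ are both bases of the left $R$-module $I$. So
$\varphi (y)=Ay$ with $A\in \GL_n(R)$. The defining relations of $L$ say that the row $x$
is inverse to the column $y$. Hence $\varphi$ extends uniquely to an endomorphism
$\widehat{\varphi}$ of $L$, by $x\mapsto xA^{-1}$. By uniqueness,
$\varphi \mapsto \widehat{\varphi}$ is a homomorphism $\Aut_0(R)\ra \Aut (L)$. For
Anick-type maps, compare \cite{KN}.

\begin{theorem}\label{free}
The homomorphism $\Aut_0(R)\ra \Out (L_n)$ is injective, and its image is the set of
classes of degree $1$.
\end{theorem}

{\it Proof}. For $\widehat{\varphi}$ we have $T=\CD$, and $M=R$ by (\ref{closed}). So its
degree is $1$ and its substitution is $\varphi$. Since $\GL_1(R)=K^*$, injectivity follows
from Corollary \ref{normal}.(1).

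Let $d(\Phi )=1$. Put $\rho :=\rho_\Phi$ and $\rho' :=\rho_{\Phi^{-1}}$. Take $m$
sufficiently divisible, and let $\Omega ,\Omega' \subseteq M_m(\bK )^n$ be nonempty open
sets on which Proposition \ref{gen} holds for $\Phi$ and $\Phi^{-1}$ respectively.

The morphism $Y\mapsto \rho (Y)$ is injective on $\Omega$. Indeed, let $\rho (Y)=\rho (Z)$.
Then $\widehat{S}_Y\simeq \widehat{S}_Z$, so $Z=gYg^{-1}$ for some $g$, by Lemma
\ref{simple}.(2). This $g$ commutes with $\rho (Y)$, and is a scalar since $S_{\rho (Y)}$
is simple. By dimension, the morphism $\Omega \ra M_m(\bK )^n$ is therefore dominant.

So $\rho (Y)\in \Omega'$ for generic $Y$, and then $S_{\rho'(\rho (Y))}\simeq S_Y$. It
follows that $d(\Phi^{-1})=1$, and Lemma \ref{two}.(1) gives $\rho \rho'={\rm id}$ as
endomorphisms of $R$. By symmetry, $\rho'\rho ={\rm id}$. Proposition \ref{subst}.(3) gives
$\rho (I^k)\subseteq I$. So $\rho (I)\subseteq I$, and $\rho \in \Aut_0(R)$. By (\ref{rho})
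and Lemma \ref{two}.(2), $\Phi =\omega_v\widehat{\rho}$. $\Box$

\medskip
{\it Example}. Let $n=3$ and $e:=x_3y_3$. Let $\Phi$ fix $x_3$ and $y_3$, and for
$\{ i,j\} =\{ 1,2\}$ put
$$\Phi (x_i):=x_i(1-e)+x_je,\qquad \Phi (y_i):=(1-e)y_i+ey_j.$$
This defines an automorphism of $L_3$ of order $2$. Here $v=(1,x_3)$, and
$$\rho (y_i)=\begin{pmatrix} y_i&0\\ y_3(y_j-y_i)&0\end{pmatrix},\qquad
\rho (y_3)=\begin{pmatrix} y_3&1\\ 0&0\end{pmatrix}.$$
So $d(\Phi )=2$, and $\Phi$ is not a product of an inner automorphism and an automorphism
of the free algebra.

\end{document}
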